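\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pj}{\mathcal{P}}

\begin{document}
\title{\textbf{\Large Inversion and the M\"obius closure of the\\
Cauchy family on the sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A M\"obius transformation of a spherical Cauchy vector is again spherical
Cauchy, and the parameter moves by the same transformation. We give a short
proof of this theorem of Kato and McCullagh, for every dimension and the
whole extended parameter space. When the density is written up to a constant
and its support is allowed to move, the only map that needs checking is
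$x\mapsto x/\|x\|^2$, for which one distance identity suffices. The same
check shows that stereographic projection carries the family to a
multivariate $t$-family.
\end{abstract}

\section{Introduction}

The subject of this note is the spherical Cauchy distribution $C_d^*(\phi)$,
whose density relative to area on the unit sphere $S^d\subset\Real^{d+1}$ is
\begin{equation}
f(y;\phi)=\frac{1}{\mathrm{Area}(S^d)}
\left(\frac{\bigl|1-\|\phi\|^2\bigr|}{\|y-\phi\|^2}\right)^d,
\quad y\in S^d, \label{eq:density}
\end{equation}
for $\phi\in\Real^{d+1}\setminus S^d$. The family is completed by taking
$C_d^*(\infty)$ to be uniform and $C_d^*(\phi)$ to be the unit mass at $\phi$
when $\phi\in S^d$. For $d=1$ it is the wrapped Cauchy family.

\citet[Theorem 3]{km} proved that a M\"obius transformation of the sphere
acts on this family by acting on $\phi$. The circular case is in
\citet{mcc96}, and the Euclidean counterpart was studied by \citet{let} and
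\citet{dun}. The theorem underlies simulation and pivotal inference for the
family, including the recent goodness-of-fit tests of \citet{bol}. For
$\|\phi\|<1$ the density (\ref{eq:density}) is the Poisson kernel of the
hyperbolic ball, whose transformation law is classical; see \citet{ahl} and
\citet{nic}. The derivation of that law is the shortest earlier proof known
to us.

The proof given here keeps only one feature of (\ref{eq:density}), its
proportionality to $\|y-\phi\|^{-2d}$. This feature makes sense on any
$d$-dimensional surface. We can therefore apply the elementary factors of a
M\"obius transformation one at a time, although they need not preserve the
sphere. Similarities require no calculation, and only inversion in the unit
sphere remains. There is no need to compose two transformations of the
sphere, or to find out how $1-\|\phi\|^2$ changes. The formulas for inversion
are classical, and we use them as they are used for M\"obius energies by
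\citet{fhw} and \citet[\S 3.3]{oha}. Section \ref{sec:comparison} compares
the arguments in more detail.

In what follows $d\geq1$ and $\Rbar^{d+1}=\Real^{d+1}\cup\{\infty\}$. A
similarity is a map $x\mapsto a+cQx$, with $c\neq0$ and $Q$ orthogonal,
extended so as to fix $\infty$. A surface is a smooth $d$-dimensional
submanifold of $\Real^{d+1}$. Finite sets have no area and are ignored in
statements about densities. The proofs of Lemma \ref{lem:surface} and of the
two theorems are in the Supplementary Material at the end of the note.

\section{Inversion and the Cauchy family on $S^d$}

\subsection{Inversion in the unit sphere} \label{sec:inversion}

Let $J(x)=x/\|x\|^2$, with $J(0)=\infty$ and $J(\infty)=0$. This is an
involution of $\Rbar^{d+1}$. For nonzero $x,y\in\Real^{d+1}$,
\begin{equation}
\|J(x)-J(y)\|^2=\frac{\|y\|^2-2x^Ty+\|x\|^2}{\|x\|^2\|y\|^2}
=\frac{\|x-y\|^2}{\|x\|^2\|y\|^2}. \label{eq:distance}
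\end{equation}
Letting $x\to y$ shows that the derivative of $J$ at $y$ multiplies every
length by $\|y\|^{-2}$. Hence, on any surface, $J$ multiplies the element of
area at $y$ by $\|y\|^{-2d}$.

\subsection{The M\"obius transformation in terms of inversion}
\label{sec:mobius}

\begin{definition}
For an orthogonal matrix $R$ and $\psi\in\Real^{d+1}\setminus S^d$, put
\begin{equation}
\M_{R,\psi}(x)=R\left[\psi+(1-\|\psi\|^2)\,J\{J(x)+\psi\}\right],
\quad x\in\Rbar^{d+1}. \label{eq:mobius}
\end{equation}
\end{definition}

This is Definition 1 of \citet{km} written with $J$, except that $R$ need not
be a rotation. Their separately assigned values at $0$, $-J(\psi)$ and
$\infty$, namely $R\psi$, $\infty$ and $RJ(\psi)$, are those given by
(\ref{eq:mobius}).

The statement of the closure theorem presupposes that $\M_{R,\psi}$ maps
$S^d$ onto itself and that (\ref{eq:density}) has total mass one. We check
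both facts so that nothing is assumed. The first is the intersecting chords
argument used by \citet{km}. Given $y\in S^d$, the quadratic equation
$\|-\psi+t(y+\psi)\|^2=1$ has the root $t=1$, so its other root is
$(\|\psi\|^2-1)/\|y+\psi\|^2$. The line through $-\psi$ and $y$ therefore
meets $S^d$ at $y$ and at $y'=-\M_{I,\psi}(y)$, where $y'=y$ for a tangent
line. Since $y\mapsto y'$ is an involution of $S^d$,
\begin{equation}
\M_{R,\psi}(S^d)=S^d. \label{eq:onto}
\end{equation}
In particular, $y\mapsto-\phi+(1-\|\phi\|^2)J(y-\phi)$ is a bijection of
$S^d$ for $\phi\in\Real^{d+1}\setminus S^d$. By \S\ref{sec:inversion} it
multiplies area by $(|1-\|\phi\|^2|/\|y-\phi\|^2)^d$, so (\ref{eq:density})
integrates to one.

\subsection{A Cauchy family on an arbitrary surface}

\begin{definition}
Let $S$ be a surface and $\phi\in\Rbar^{d+1}\setminus S$. For a random vector
$Y$ on $S$, the notation $Y\sim C_S(\phi)$ means that $Y$ has a density,
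relative to area on $S$, proportional to $\|y-\phi\|^{-2d}$. Here
$\|y-\infty\|$ is read as $1$.
\end{definition}

Thus $C_d^*(\phi)=C_{S^d}(\phi)$ for every $\phi\notin S^d$, including
$\phi=\infty$. The next lemma says that the observation, the surface and the
parameter move together.

\begin{lemma} \label{lem:surface}
If $g$ is a finite composition of similarities and copies of $J$, then
$$
Y\sim C_S(\phi)\quad\Longrightarrow\quad g(Y)\sim C_{g(S)}\{g(\phi)\}.
$$
\end{lemma}

The closure theorem is obtained by taking $S=S^d$ and $g=\M_{R,\psi}$.

\begin{theorem} \label{thm:closure}
For every orthogonal $R$, every $\psi\in\Real^{d+1}\setminus S^d$ and every
$\phi\in\Rbar^{d+1}$,
$$
Y\sim C_d^*(\phi)\quad\Longrightarrow\quad
\M_{R,\psi}(Y)\sim C_d^*\{\M_{R,\psi}(\phi)\}.
$$
\end{theorem}

Since $\M_{I,\phi}(0)=\phi$ and $\M_{R,-\phi}(\phi)=0$, the sampling method
and the pivot of \citet{km} are special cases.

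\begin{corollary}
Let $\phi\in\Real^{d+1}\setminus S^d$. If $U$ is uniform on $S^d$, then
$\M_{I,\phi}(U)\sim C_d^*(\phi)$. If $Y\sim C_d^*(\phi)$, then
$\M_{R,-\phi}(Y)$ is uniform on $S^d$.
\end{corollary}

\section{Stereographic projection}

Regard $\Real^d$ as the hyperplane $x_{d+1}=0$ of $\Real^{d+1}$. For
$\theta=(\mu^T,\sigma)^T$ with $\mu\in\Real^d$ and $\sigma\neq0$, let
$C_d(\theta)$ be the $t$-distribution on $\Real^d$ with $d$ degrees of
freedom whose density is proportional to
\begin{equation}
(\sigma^2+\|x-\mu\|^2)^{-d}=\|x-\theta\|^{-2d},\quad x\in\Real^d.
\label{eq:t}
\end{equation}
For $\theta\in\Real^d\cup\{\infty\}$, let $C_d(\theta)$ be the unit mass at
$\theta$. \citet{km} denote the point $\theta$ by $\mu+i\sigma$. With
$e=(0,\ldots,0,1)^T$, their extended stereographic projection is
\begin{equation}
\Pj(x)=\frac{(2x_1,\ldots,2x_d,1-\|x\|^2)^T}{\|x-e\|^2}
=(I-2ee^T)\{e+2J(x-e)\}, \label{eq:stereo}
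\end{equation}
where the last expression supplies the values $\Pj(e)=\infty$ and
$\Pj(\infty)=-e$. Their Theorem 5 is another instance of Lemma
\ref{lem:surface}.

\begin{theorem} \label{thm:stereo}
For every $\phi\in\Rbar^{d+1}$,
$$
Y\sim C_d^*(\phi)\quad\Longleftrightarrow\quad
\Pj(Y)\sim C_d\{\Pj(\phi)\}.
$$
\end{theorem}

The choice $S=\Real^d$ and $g=J$ in the lemma also recovers the closure of
the family (\ref{eq:t}) under inversion \citep{let}.

\section{Comparison with earlier proofs} \label{sec:comparison}

We compare the proof of Theorem \ref{thm:closure} with two established
arguments.

The first represents $C_d^*(\phi)$ as the image of the uniform distribution
under $\M_{I,\phi}$, and then rewrites $\M_{R,\psi}\circ\M_{I,\phi}$ in the
form (\ref{eq:mobius}). \citet{km} obtain the representation in polar
coordinates and the rewriting from their Lemma 1, a composition formula whose
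long verification is omitted. That formula can be replaced by the theorem
that a M\"obius transformation of the ball fixing the origin is orthogonal
\citep{ahl}. Our proof uses neither result. Theorem \ref{thm:stereo} receives
its own calculation in polar coordinates in \citet{km} and in
\citet[\S 7]{ken}, whereas here it requires no further change of variables.

The second argument is the classical one for the Poisson kernel
\citep{ahl,nic}. For a general M\"obius transformation $g$ of the ball, with
linear magnification $|g'(x)|$ at $x$, one establishes that
\begin{enumerate}
\item[(i)] $\|g(x)-g(y)\|^2=|g'(x)|\,|g'(y)|\,\|x-y\|^2$;
\item[(ii)] $g$ multiplies area on $S^d$ by $|g'(y)|^d$;
\item[(iii)] $1-\|g(x)\|^2=|g'(x)|\,(1-\|x\|^2)$.
\end{enumerate}
These are substituted into (\ref{eq:density}), and a limit or a reflection
deals with the cases in which $\phi$ or $g(\phi)$ is infinite. Our proof is
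closest to this one. It needs (i) and (ii) only for the fixed map $J$, where
they amount to the single line (\ref{eq:distance}). It does not need (iii) at
all, because (iii) concerns a factor of the density that is free of the
observation. Interior, exterior and infinite parameters are handled by one
calculation, as are the sphere and the hyperplane.

The cancellation behind Lemma \ref{lem:surface} is itself well known. It is
the reason why $\|x-y\|^{-2d}\,dx\,dy$ is M\"obius invariant on pairs of
points of a surface, a fact which is likewise checked by reduction to $J$
\citep{fhw,oha}. The lemma is that calculation with one point held fixed off
the surface. Our contribution is the observation that this calculation alone
proves both theorems.

\section*{Supplementary Material: Proofs}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{S\arabic{subsection}}

\subsection{Proof of Lemma \ref{lem:surface}}

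\begin{proof}
Since $S$ and $\phi$ are arbitrary, we may treat the factors of $g$
separately. The finitely many points of $S$ that reach $\infty$ at some stage
have probability zero and can be deleted.

A similarity multiplies all distances by one constant and all areas by
another, and it fixes $\infty$. So the assertion holds for similarities.

By \S\ref{sec:inversion}, the density of $J(Y)$ at $z=J(y)$ is $\|y\|^{2d}$
times the density of $Y$ at $y$. It is therefore proportional to
$(\|y-\phi\|/\|y\|)^{-2d}$. Now
$$
\frac{\|y-\phi\|}{\|y\|}=
\begin{cases}
\|\phi\|\,\|z-J(\phi)\|, & \phi\neq0,\infty,
   \quad\mbox{by (\ref{eq:distance})},\\
1, & \phi=0,\\
\|z\|, & \phi=\infty.
\end{cases}
$$
In each case this is a positive constant times $\|z-J(\phi)\|$. Hence
$J(Y)\sim C_{J(S)}\{J(\phi)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closure}}

\begin{proof}
By its definition (\ref{eq:mobius}), the map $g=\M_{R,\psi}$ is a composition
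of two similarities and two copies of $J$. It is thus a bijection of
$\Rbar^{d+1}$, and $g(S^d)=S^d$ by (\ref{eq:onto}). If $\phi\in S^d$, then
$g(Y)=g(\phi)\in S^d$ with probability one, as required. Otherwise
$g(\phi)\notin S^d$, and Lemma \ref{lem:surface} gives
$g(Y)\sim C_{S^d}\{g(\phi)\}$. This distribution is $C_d^*\{g(\phi)\}$,
because proportional probability densities are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stereo}}

\begin{proof}
By (\ref{eq:stereo}), $\Pj$ is a composition of two similarities and $J$, and
so is a bijection of $\Rbar^{d+1}$. Its last coordinate shows that it maps
$S^d$ onto $\Real^d\cup\{\infty\}$. If $\phi\in S^d$, both distributions are
unit masses and the assertion follows. Otherwise $\Pj(\phi)$ is finite and
off $\Real^d$, so that $C_d\{\Pj(\phi)\}=C_{\Real^d}\{\Pj(\phi)\}$ by
(\ref{eq:t}). Lemma \ref{lem:surface}, applied to $\Pj$ and to $\Pj^{-1}$,
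gives the two implications.
\end{proof}

\end{document}
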